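# Smooth extension on weakly compactly generated Banach spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Azagra, Fry and Keener proved that if $X^*$ is separable, then every $C^1$ function on a closed subspace of $X$ has a $C^1$ extension to $X$. We prove this theorem, and the $C^1$ Whitney extension theorem, for every weakly compactly generated Asplund space, in particular for every reflexive space. For any equivalent norm, the Lipschitz constant grows by a factor of at most $3+\varepsilon$. In the separable case the factor is $1+\varepsilon$, which is optimal. The main tool is a new locally finite max–min formula for approximating Lipschitz functions. We also show that $C^1$ extension from subspaces fails in every space containing $\ell_1$, and that it fails for the squared norm on a Hilbertian subspace of $C[0,1]$.

## 1. Introduction

All spaces are real, derivatives are Fréchet derivatives, and $B(x,r)$ is an open ball. A Banach space is *weakly compactly generated* (WCG) if it is the closed span of a weakly compact set. It is *Asplund* if all its separable subspaces have separable duals. Spaces with separable dual, reflexive spaces and $c_0(\Gamma)$ are WCG and Asplund.

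### Previous results

Azagra, Fry and Keener [AFK] proved that, if $X^*$ is separable, every $C^1$ function $f$ on a closed subspace extends to some $F\in C^1(X)$. For Lipschitz $f$ they obtain $\operatorname{Lip}F\le C\operatorname{Lip}f$, and they remark that their method cannot be expected to give $C$ close to $1$.

Jiménez-Sevilla and Sánchez-González [JS1] proved this theorem, and a Whitney theorem for closed sets, for all spaces $X$ with the following property.

$(*)$ There is $C$ such that every $L$-Lipschitz function on $X$ is a uniform limit of $CL$-Lipschitz $C^1$ functions.

Johanis and Zajíček [JZ], repairing [JS2], proved vector-valued versions under corresponding approximation and Lipschitz extension hypotheses, and improved the Lipschitz estimates. Wang [W] has recently treated maps between arbitrary Hilbert spaces.

The scope of the general theorems depends on which spaces have $(*)$. The known cases, listed in [JZ], are:

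- spaces that embed into some $c_0(\Gamma)$ by a bi-Lipschitz map with $C^1$ coordinates, including all spaces with separable dual (Hájek and Johanis [HJ2], building on Fry [F1]);
- superreflexive spaces, where one can take $C=1$ (Johanis [J]; the Hilbert case goes back to Lasry and Lions).

These classes do not cover all reflexive spaces, since a Hilbert space of large density does not embed uniformly into any $c_0(\Gamma)$ (Pelant and Rödl; see [HJS]).

Smooth Lipschitz approximation on WCG spaces with a smooth Lipschitz bump was claimed in [F2], but the proof has a gap. The 2009 preprint [FK] announced a repair for real-valued functions on spaces with a smooth norm. The later literature does not treat the result as established. The introduction of [JS1] says of property $(*)$ for these spaces that "it is unknown if the result holds", and the list in [JZ] includes neither the class of WCG Asplund spaces nor that of reflexive spaces. We use nothing from [F2] or [FK].

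On the negative side, the examples of Zizler and Aron recalled in [AFK] show that $C^2$ extension from subspaces can fail. They do not exclude $C^1$ extensions.

### New results

Throughout, put
$$\kappa=\begin{cases}1&\text{if $X$ is separable},\\ 3&\text{otherwise.}\end{cases}$$
The given norm of $X$ is not assumed to be smooth unless we say so.

**Theorem A.** *Let $X$ be a WCG Asplund space, $Y\subset X$ a closed subspace and $f\in C^1(Y)$. Then $f$ has an extension $F\in C^1(X)$. If $f$ is Lipschitz and $\varepsilon>0$, one can arrange that*
$$\operatorname{Lip}F\le(\kappa+\varepsilon)\operatorname{Lip}f .$$

We deduce this from a vector-valued Whitney theorem. For $\lambda\ge1$, call a Banach space $E$ a *$\lambda$-retract* if it is isometrically a linear subspace of some $\ell_\infty(I)$ and there is a $\lambda$-Lipschitz retraction $R:\ell_\infty(I)\to E$. These are the Banach spaces that are absolute Lipschitz retracts. Examples are $\mathbb R$ and $\ell_\infty(I)$, with $\lambda=1$, as well as $c_0(\Gamma)$ and $C(K)$ for compact metric $K$ [L].

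A *Whitney jet* on a nonempty closed set $A\subset X$ is a pair $(f,G)$, where $f:A\to E$, the map $G:A\to\mathcal L(X,E)$ is continuous, and the following holds: for all $a\in A$ and $\theta>0$ there is $r>0$ such that $x\mapsto f(x)-G(a)x$ is $\theta$-Lipschitz on $A\cap B(a,r)$. By the mean value inequality, $(F|_A,DF|_A)$ is a Whitney jet for every $F\in C^1(X,E)$.

**Theorem B.** *Let $X$ be a WCG Asplund space, $E$ a $\lambda$-retract, and $(f,G)$ an $E$-valued Whitney jet on $A\subset X$. There is $F\in C^1(X,E)$ with $F=f$ and $DF=G$ on $A$. If $\operatorname{Lip}f\le L$, $\sup_A\|G\|\le L$ and $\varepsilon>0$, one can arrange that $\operatorname{Lip}F\le\kappa\lambda L+\varepsilon$.*

The main step is the following approximation theorem. Taking $A=X$ and $E=\mathbb R$ gives $(*)$. Since a space with a $C^1$ bump is Asplund, this answers the question recorded in [JS1].

**Theorem C.** *Let $X$ be WCG, $E$ a $\lambda$-retract, $A\subset X$ nonempty, and $f:A\to E$ an $L$-Lipschitz map. Then $f$ has a $\lambda L$-Lipschitz extension $u:X\to E$ with the following properties.*

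1. *If the norm of $X$ is $C^k$ on $X\setminus\{0\}$, where $1\le k\le\infty$, then $u$ is a uniform limit of $\kappa\lambda L$-Lipschitz $C^k$ maps.*
2. *If $X$ is Asplund, then for every $\varepsilon>0$ the map $u$ is a uniform limit of $(\kappa\lambda L+\varepsilon)$-Lipschitz $C^1$ maps.*

The last theorem shows the limits of these results.

**Theorem D.**

1. *Theorem A is false with $\varepsilon=0$, even for a three-dimensional space $X$.*
2. *A WCG space satisfies the real-valued conclusion of Theorem B if and only if it is Asplund.*
3. *There is a subspace $Y\subset C[0,1]$, isometric to $\ell_2$, such that no $C^1$ function on a neighbourhood of $0$ in $C[0,1]$ agrees with $\|y\|^2$ near $0$ in $Y$.*
4. *Every Banach space containing an isomorphic copy of $\ell_1$ has a closed subspace carrying a $C^1$ function with no $C^1$ extension.*

To our knowledge, the factor $1+\varepsilon$ is new even for the class of spaces in [AFK], and parts 3 and 4 are the first counterexamples to real-valued $C^1$ extension from closed subspaces. We do not know whether the constant $3$ is optimal.

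### Quoted results

Besides standard facts, we use the following.

**(T1)** A WCG space contains a family $(e_\gamma)_{\gamma\in\Gamma}$ with dense linear span such that $(x^*(e_\gamma))_\gamma\in c_0(\Gamma)$ for every $x^*\in X^*$ (Amir and Lindenstrauss [AL]; see [HMVZ, Chapter 6]).

**(T2)** A WCG Asplund space has an equivalent norm whose dual norm $N$ is locally uniformly rotund (Fabian; see [HMVZ, Chapter 6]). The dual norms $(\|\cdot\|_*^2+\theta N^2)^{1/2}$ are then locally uniformly rotund, so their predual norms are $C^1$ off the origin [DGZ, Chapter II]. Hence for every $\theta>0$ there is a norm $|\cdot|$, of class $C^1$ off the origin, with $\|\cdot\|\le|\cdot|\le(1+\theta)\|\cdot\|$.

**(T3)** For a closed subspace $Y\subset X$ and $\theta>0$, there is a continuous map $S:Y^*\to X^*$ with $S(y^*)|_Y=y^*$ and $\|S(y^*)\|\le(1+\theta)\|y^*\|$. This is Michael's form of the Bartle–Graves theorem [M, §7].

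**(T4)** Every open cover of a metric space has an open refinement that is a countable union of discrete families (Stone [S]). A family is *discrete* if each point has a neighbourhood meeting at most one member.

**(T5)** Let $\Psi$ be continuous and bounded below on a complete metric space $(M,d)$, and let $m_0\in M$ and $\beta>0$. There is $m\in M$ with $\Psi(m)\le\Psi(m_0)$ and $\Psi(m')\ge\Psi(m)-\beta d(m,m')$ for all $m'\in M$ (Ekeland [E]).

## 2. A locally finite max–min formula

We show that a Lipschitz map on a WCG space can be approximated by a map that is locally a Lipschitz function of finitely many distances $\|x-z\|$. The formula must tolerate small errors in these distances, so that it can be smoothed afterwards. No smoothness is used in this section.

Fix $(e_\gamma)$ as in (T1). For $n\ge1$ let
$$Q_n=\{j/n!: j\in\mathbb Z,\ |j|\le n\cdot n!\},\qquad \mathcal S_n=\{s\subset\Gamma:|s|\le n\}.$$
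For $s\in\mathcal S_n$ define the finite set
$$T_n(s)=\Big\{\sum_{\gamma\in s}q_\gamma e_\gamma: q_\gamma\in Q_n\Big\},\qquad T_n(\emptyset)=\{0\}.$$
Since $0\in Q_n$, the inclusion $r\subset s$ implies $T_n(r)\subset T_n(s)$.

**Lemma 1.** *Let $x_0\in X$, $n\ge1$ and $\delta>0$. There is a finite family $\mathcal F\subset\mathcal S_n$ such that every $s\in\mathcal S_n$ has a subset $r\in\mathcal F$ with*
$$\operatorname{dist}(x_0,T_n(r))\le\operatorname{dist}(x_0,T_n(s))+\delta .$$

*Proof.* For $z\in X$ choose $x_z^*\in X^*$ with $\|x^*_z\|\le1$ and $x_z^*(x_0-z)=\|x_0-z\|$. For $r\in\mathcal S_n$, the set
$$\Delta(r)=\{\gamma\in\Gamma\setminus r: |x_z^*(e_\gamma)|\ge\delta/n^2\text{ for some }z\in T_n(r)\}$$
is finite by (T1). Put
$$\mathcal F_0=\{\emptyset\},\qquad \mathcal F_{j+1}=\{r\cup\{\gamma\}:r\in\mathcal F_j,\ \gamma\in\Delta(r)\}\quad(0\le j<n).$$
Then $\mathcal F=\mathcal F_0\cup\dots\cup\mathcal F_n$ is finite.

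Given $s\in\mathcal S_n$, let $r\in\mathcal F$ be a subset of $s$ of maximal cardinality. If $|r|=n$, then $r=s$ and we are done. Otherwise, maximality gives $s\cap\Delta(r)=\emptyset$. Every $z'\in T_n(s)$ can be written as $z+\sum_{\gamma\in s\setminus r}q_\gamma e_\gamma$ with $z\in T_n(r)$ and $|q_\gamma|\le n$. Hence
$$\|x_0-z'\|\ge x_z^*(x_0-z')\ge\|x_0-z\|-n\cdot n\cdot\frac{\delta}{n^2}\ge \operatorname{dist}(x_0,T_n(r))-\delta.\qquad\blacksquare$$

Fix $\eta>0$ and put $\delta_n=\eta/(10n)$ and $P=\mathbb N\times X$. Define
$$\Omega(x)=\big\{t\in\mathbb R^P:\ \big|t_{n,z}-\|x-z\|\big|\le\delta_n\text{ for all }(n,z)\in P\big\},\qquad\Omega=\bigcup_{x\in X}\Omega(x).$$
For finite $J\subset P$, the space $\mathbb R^J$ carries the maximum norm.

**Proposition 2.** *Let $X$ be WCG and let $v:X\to\ell_\infty(I)$ be $1$-Lipschitz. There is a map $H:\Omega\to\ell_\infty(I)$ with the following properties.*

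(i) *$\|H(t)-v(x)\|\le4\eta$ whenever $t\in\Omega(x)$.*

(ii) *For each $x_0\in X$ there are a neighbourhood $O$ of $x_0$, a finite set $J\subset P$ and a $\kappa$-Lipschitz map $h:\mathbb R^J\to\ell_\infty(I)$ such that $H(t)=h(t|_J)$ for all $x\in O$ and $t\in\Omega(x)$.*

*Proof.* We first construct sets $T_1\subset T_2\subset\cdots$ with dense union in $X$ and, for each $1$-Lipschitz $\phi:X\to\mathbb R$, functions $b_n^\phi:\Omega\to\mathbb R$ with the following two properties.

(a) For $t\in\Omega(x)$,
$$\phi(x)-\eta\le b_n^\phi(t)\le\phi(x)+2\operatorname{dist}(x,T_n)+2\eta .$$

(b) For each $n$ and $x_0$ there are a neighbourhood $O$ of $x_0$ and a finite $J\subset P$, both independent of $\phi$, such that on $\bigcup_{x\in O}\Omega(x)$ the function $b_n^\phi$ is given by a $\kappa$-Lipschitz function on $\mathbb R^J$ evaluated at $t|_J$.

**Step 1: separable $X$.** Let $T_n$ consist of the first $n$ terms of a dense sequence, and put
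$$b_n^\phi(t)=\min_{z\in T_n}\big(\phi(z)+t_{n,z}\big).$$
Property (a) follows from $|\phi(z)-\phi(x)|\le\|x-z\|$. Property (b), with $\kappa=1$, is clear.

**Step 2: nonseparable $X$.** Let $T_n=\bigcup_{s\in\mathcal S_n}T_n(s)$. These sets increase, and their union is the rational span of $(e_\gamma)$, which is dense. Fix $n$. For $s\in\mathcal S_n$ put
$$U_s(t)=\max_{z\in T_n(s)}\big(\phi(z)-t_{n,z}\big),\qquad m_s(t)=\min_{z\in T_n(s)}t_{n,z},$$
and define
$$b_n^\phi(t)=\inf_{s\in\mathcal S_n}\big(U_s(t)+2m_s(t)+10\delta_n|s|\big).\tag{1}$$

Let $t\in\Omega(x)$ and $d=\operatorname{dist}(x,T_n(s))$. Then $|m_s(t)-d|\le\delta_n$ and
$$\phi(x)-2d-\delta_n\le U_s(t)\le\phi(x)+\delta_n,$$
where the lower bound comes from a point of $T_n(s)$ nearest to $x$. Therefore
$$\phi(x)-3\delta_n\le U_s(t)+2m_s(t)\le\phi(x)+2d+3\delta_n .$$
Since $3\delta_n\le\eta$ and $0\le10\delta_n|s|\le\eta$, this proves (a).

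For (b), take $\mathcal F$ from Lemma 1 with $\delta=\delta_n$, and let $O=B(x_0,\delta_n)$. If $x\in O$ and $t\in\Omega(x)$, then
$$|m_s(t)-\operatorname{dist}(x_0,T_n(s))|\le2\delta_n\qquad(s\in\mathcal S_n).$$
Let $s\in\mathcal S_n\setminus\mathcal F$, and let $r\in\mathcal F$ be the subset of $s$ given by Lemma 1. Then
$$U_r(t)\le U_s(t),\qquad m_r(t)\le m_s(t)+5\delta_n,\qquad |r|\le|s|-1 .$$
So the term of (1) indexed by $r$ is at most the term indexed by $s$. Thus the infimum in (1) is a minimum over the finite family $\mathcal F$. Each term depends on finitely many coordinates of $t$ and is $3$-Lipschitz in them. This proves (b).

**Step 3: combining the indices $n$.** Write $b_n=b_n^\phi$ and $a_n=-b_n^{-\phi}$. By (a), for $t\in\Omega(x)$,
$$\phi(x)-2\operatorname{dist}(x,T_n)-2\eta\le a_n(t)\le\phi(x)+\eta .$$
Define
$$H^\phi(t)=\sup_{n\ge1}\ \min\{a_n(t)+3\eta,\ b_1(t)-3\eta,\dots,b_n(t)-3\eta\}.\tag{2}$$
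Every term is at most $\phi(x)+4\eta$.

Given $x_0$, choose $N$ such that $\operatorname{dist}(x,T_N)<\eta/2$ for all $x$ near $x_0$. For such $x$ and $t\in\Omega(x)$,
$$a_N(t)+3\eta\ge\phi(x)\ge b_N(t)-3\eta .$$
Hence the $N$th term of (2) equals $\min_{j\le N}b_j(t)-3\eta$. This number is at least $\phi(x)-4\eta$, and it dominates all later terms. So $|H^\phi(t)-\phi(x)|\le4\eta$, and the supremum in (2) is a maximum over $n\le N$.

Finite maxima and minima preserve Lipschitz bounds. Applying (b) for $n\le N$, we see that $H^\phi$ also satisfies (b), with $O$ and $J$ independent of $\phi$.

Finally, let $v_i$ be the coordinates of $v$ and put $H=(H^{v_i})_{i\in I}$. Then (i) holds. The local functions $h_i:\mathbb R^J\to\mathbb R$ are all $\kappa$-Lipschitz, and by (i) they are bounded uniformly in $i$ at one point. They therefore define the map $h$ required in (ii). $\blacksquare$

Formula (2) is modelled on the lattice argument in the Katětov–Tong insertion theorem. The small penalty in (1) resembles the perturbations used to construct smooth norms on $C(K)$ for scattered $K$ of finite height; see [DGZ].

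## 3. Proof of Theorem C

Extend each coordinate of $f:A\to E\subset\ell_\infty(I)$ by McShane's formula. This gives an $L$-Lipschitz map $v:X\to\ell_\infty(I)$. Then $u=R\circ v$ is a $\lambda L$-Lipschitz extension of $f$. The case $L=0$ is trivial, so assume $L>0$.

**Part 1.** We smooth by convolution in all coordinates, as Hájek and Johanis do on $c_0(\Gamma)$ [HJ1]. Fix $\eta>0$ and let $H$ be given by Proposition 2 for $v/L$.

Choose $1$-Lipschitz $C^\infty$ functions $\theta_n:\mathbb R\to\mathbb R$ that vanish near $0$ and satisfy $|\theta_n(r)-r|\le\delta_n/2$ for $r\ge0$. The functions
$$\tau_{n,z}(x)=\theta_n(\|x-z\|)$$
are $1$-Lipschitz and $C^k$ on $X$. Choose also $C^\infty$ probability densities $\rho_n$ supported in $[-\delta_n/2,\delta_n/2]$. Let $\mu$ be the product of the measures $\rho_n(\xi_{n,z})\,d\xi_{n,z}$ on
$$\Xi=\prod_{(n,z)\in P}[-\delta_n/2,\delta_n/2].$$
For every $\xi\in\Xi$ we have $\tau(x)+\xi\in\Omega(x)$. Define
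$$g(x)=\int_\Xi R\big(L\,H(\tau(x)+\xi)\big)\,d\mu(\xi).$$
By (ii), the integrand is a continuous function of finitely many coordinates, so this is a finite-dimensional Bochner integral. By (i), $\|g-u\|\le4\lambda L\eta$ on $X$.

Let $O,J,h$ be as in (ii). On $O$ we have $g(x)=\tilde h(\tau(x)|_J)$, where
$$\tilde h(y)=\int_{\mathbb R^J}R\big(L\,h(y+\xi)\big)\prod_{(n,z)\in J}\rho_n(\xi_{n,z})\,d\xi .$$
The map $\tilde h$ is $C^\infty$ and $\kappa\lambda L$-Lipschitz. The map $x\mapsto\tau(x)|_J$ is $C^k$ and $1$-Lipschitz for the maximum norm. Thus $g$ is $C^k$ and $\|Dg\|\le\kappa\lambda L$ everywhere, so $\operatorname{Lip}g\le\kappa\lambda L$. Since $\eta$ is arbitrary, part 1 follows.

**Part 2.** Take $|\cdot|$ from (T2). The map $v$ is $L$-Lipschitz for $|\cdot|$. The argument above, applied in $(X,|\cdot|)$, approximates $u=R\circ v$ uniformly by $C^1$ maps that are $\kappa\lambda L$-Lipschitz for $|\cdot|$. These maps are $(1+\theta)\kappa\lambda L$-Lipschitz for $\|\cdot\|$. Take $\theta$ small. $\blacksquare$

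## 4. Proofs of Theorems A and B

In this section $X$ is a WCG Asplund space and $E$ is a $\lambda$-retract. We follow the successive approximation scheme of [AFK, JS1, JZ], organised so that no constant is lost.

**Lemma 3.** *For every open cover of $X$ there are a locally finite $C^1$ partition of unity $(\varphi_\alpha)$ and numbers $c_\alpha\in(0,1]$ such that each closed support $\operatorname{supp}\varphi_\alpha$ lies in a member of the cover, and*
$$\sum_\alpha c_\alpha\|D\varphi_\alpha(x)\|\le1,\qquad\sum_\alpha c_\alpha|\varphi_\alpha(x)-\varphi_\alpha(y)|\le\|x-y\|\qquad(x,y\in X).\tag{3}$$

*Proof.* By (T4), take an open refinement $\bigcup_n\mathcal W_n$ with each $\mathcal W_n$ discrete. Let $W_n$ be the union of the members of $\mathcal W_n$, and put $d_n=\min\{1,\operatorname{dist}(\cdot,X\setminus W_n)\}$.

By Theorem C, approximate $d_n$ within $1/j$ by a Lipschitz $C^1$ function. Compose it with a smooth function $\mathbb R\to[0,1]$ equal to $0$ on $(-\infty,2/j]$ and to $1$ on $[3/j,\infty)$. The result is Lipschitz and $C^1$, has support in $\{d_n\ge1/j\}\subset W_n$, and equals $1$ on $\{d_n>4/j\}$.

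Enumerate these functions as $\chi_1,\chi_2,\dots$, with $\operatorname{supp}\chi_m\subset W_{n(m)}$. Each point has a neighbourhood on which some $\chi_m$ equals $1$. Hence the Lipschitz $C^1$ functions
$$p_m=\chi_m\prod_{l<m}(1-\chi_l)$$
form a locally finite partition of unity. For $W\in\mathcal W_{n(m)}$ put
$$\varphi_{m,W}=p_m\mathbf 1_W,\qquad c_{m,W}=\frac{2^{-m}}{1+\operatorname{Lip}p_m}.$$
Fix $m$. By discreteness, near any given point all the $\varphi_{m,W}$ vanish except possibly one, which equals $p_m$ there. Also $\operatorname{supp}\varphi_{m,W}\subset\overline W\cap W_{n(m)}=W$. This gives the required partition and the first inequality in (3). The second follows by integrating along a segment. $\blacksquare$

Suppose that $g=\sum\varphi_\alpha g_\alpha$ with $g_\alpha\in C^1(X,E)$. Since $\sum D\varphi_\alpha=0$, for any $x,h\in X$ and $w\in E$ we have
$$Dg(x)h=\sum_\alpha\varphi_\alpha(x)Dg_\alpha(x)h+\sum_\alpha\big(D\varphi_\alpha(x)h\big)\big(g_\alpha(x)-w\big).\tag{4}$$
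Only indices with $x\in\operatorname{supp}\varphi_\alpha$ contribute.

**Lemma 4.** *Let $A\subset X$ be closed and nonempty, and let $F_0\in C^1(X,E)$ satisfy $\operatorname{Lip}(F_0|_A)\le L$ and $\sup_A\|DF_0\|\le L$. For every $\varepsilon>0$ there is $F\in C^1(X,E)$ that equals $F_0$ on a neighbourhood of $A$ and satisfies $\operatorname{Lip}F\le\kappa\lambda L+\varepsilon$.*

*Proof.* Fix $\theta>0$. For $a\in A$ choose $r_a>0$ with $\|DF_0\|\le L+\theta$ on $B(a,r_a)$. Choose $\sigma\in(0,1/2)$ with $8\sigma(L+\theta)\le\theta$, and put $N=\bigcup_{a\in A}B(a,\sigma r_a)$.

We claim that $F_0|_N$ is $(L+2\theta)$-Lipschitz. Let $x\in B(a,\sigma r_a)$ and $y\in B(b,\sigma r_b)$, where we may assume $r_b\le r_a$. If $y\in B(a,r_a)$, use the mean value inequality. Otherwise $\|x-y\|\ge r_a/2$, and
$$\begin{aligned}\|F_0(x)-F_0(y)\|&\le(L+\theta)\big(\|x-a\|+\|a-b\|+\|b-y\|\big)\\&\le(L+\theta)\big(\|x-y\|+4\sigma r_a\big)\le(L+2\theta)\|x-y\|.\end{aligned}$$

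Let $u$ be the extension of $F_0|_N$ given by Theorem C. Apply Lemma 3 to the cover $\{N,X\setminus A\}$. If $\operatorname{supp}\varphi_\alpha\subset N$, put $g_\alpha=F_0$. Otherwise choose $g_\alpha\in C^1(X,E)$ with
$$\sup_X\|g_\alpha-u\|\le\theta c_\alpha,\qquad\operatorname{Lip}g_\alpha\le\kappa\lambda(L+2\theta)+\theta .$$
Let $F=\sum\varphi_\alpha g_\alpha$. The supports of the second kind form a locally finite family of closed sets disjoint from $A$, so $F=F_0$ near $A$. Using (3), and (4) with $w=u(x)$, we get
$$\|DF(x)\|\le\kappa\lambda(L+2\theta)+2\theta\qquad(x\in X).$$
Take $\theta$ small. $\blacksquare$

The Whitney jets on $A$ form a vector space. Write $\mathcal Jg=(g|_A,Dg|_A)$ for $g\in C^1(X,E)$, and
$$|(f,G)|=\max\Big\{\sup_A\|f\|,\ \operatorname{Lip}f,\ \sup_A\|G\|\Big\}\in[0,\infty].$$

**Lemma 5.** *For every Whitney jet $(f,G)$ on $A$ and every $\varepsilon>0$ there is $g\in C^1(X,E)$ with $|(f,G)-\mathcal Jg|\le\varepsilon$.*

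*Proof.* Let $\theta=\varepsilon/(6\lambda)$. For each $a\in A$ choose a ball $B_a$ centred at $a$ such that, on $A\cap B_a$, the map $f-G(a)$ is $\theta$-Lipschitz and $\|G-G(a)\|\le\theta$. Apply Lemma 3 to the cover formed by these balls and $X\setminus A$.

If $\operatorname{supp}\varphi_\alpha$ misses $A$, put $u_\alpha=w_\alpha=g_\alpha=0$. Otherwise choose $a=a_\alpha$ with $\operatorname{supp}\varphi_\alpha\subset B_a$. Theorem C gives a $\lambda\theta$-Lipschitz extension $u_\alpha$ of $(f-G(a))|_{A\cap B_a}$, and a map $w_\alpha\in C^1(X,E)$ with
$$\operatorname{Lip}w_\alpha\le4\lambda\theta,\qquad\sup_X\|u_\alpha-w_\alpha\|\le\theta c_\alpha .$$
Put $g_\alpha=G(a)+w_\alpha$.

Let $g=\sum\varphi_\alpha g_\alpha$. On $A$ we have
$$f-g=\sum_\alpha\varphi_\alpha(u_\alpha-w_\alpha).$$
This map is bounded by $\theta$. For $x,y\in A$, (3) gives
$$\|(f-g)(x)-(f-g)(y)\|\le5\lambda\theta\|x-y\|+\sum_\alpha|\varphi_\alpha(x)-\varphi_\alpha(y)|\,\theta c_\alpha\le6\lambda\theta\|x-y\|.$$
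For $x\in A$, (4) with $w=f(x)$ gives $\|Dg(x)-G(x)\|\le\theta+4\lambda\theta+\theta\le6\lambda\theta$. $\blacksquare$

**Proof of Theorem B.** We construct $g_0,g_1,\ldots\in C^1(X,E)$ such that the jets
$$\mathcal R_n=(f,G)-\sum_{j<n}\mathcal Jg_j$$
satisfy $|\mathcal R_n|\le2^{-n}$ for $n\ge1$. Lemma 5 provides $g_0$.

Given $\mathcal R_n$ with $n\ge1$, Lemma 5 provides $g_n$ with $|\mathcal R_n-\mathcal Jg_n|\le2^{-n-1}$. In particular $|\mathcal Jg_n|\le2^{1-n}$. By Lemma 4 we may modify $g_n$, without changing $\mathcal Jg_n$, so that $\operatorname{Lip}g_n\le8\lambda2^{-n}$.

The series $\sum_{n\ge0} g_n$ converges on the nonempty set $A$, and $\sum_{n\ge1}Dg_n$ converges uniformly on $X$. Hence $F=\sum_{n\ge0}g_n$ is $C^1$ on $X$, and $\mathcal JF=(f,G)$. Under the Lipschitz hypotheses, one more application of Lemma 4 gives the bound $\kappa\lambda L+\varepsilon$. $\blacksquare$

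**Proof of Theorem A.** Take $S$ from (T3) and put $G=S\circ Df$. This map is continuous and $G(a)|_Y=Df(a)$ for $a\in Y$. By the mean value inequality in $Y$, the pair $(f,G)$ is a Whitney jet on $Y$. Theorem B, with $E=\mathbb R$ and $\lambda=1$, gives the extension.

If $0<\operatorname{Lip}f<\infty$, use the Lipschitz part of Theorem B with $L=(1+\theta)\operatorname{Lip}f$, taking $\theta$ and the additive error small. Constant functions extend trivially. $\blacksquare$

## 5. Proof of Theorem D

### Parts 1 and 2

**Part 1.** Give $X=\mathbb R^3$ the norm whose dual unit ball is
$$B^*=\operatorname{conv}\{\pm(\cos t,\sin t,1):0\le t\le\pi\}.$$
The induced norm on $Y=\mathbb R^2\times\{0\}$ is the Euclidean norm $|\cdot|$. Let $f(y)=|y|$ for $|y|\ge1$, and $f(y)=(1+|y|^2)/2$ for $|y|\le1$. Then $f$ is $C^1$ and $1$-Lipschitz.

Suppose that $F$ is a $1$-Lipschitz $C^1$ extension. Then
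$$DF(\cos t,\sin t,0)=(\cos t,\sin t,c(t))\in B^*$$
with $c$ continuous. The point $(\cos t,\sin t)$ is extreme in the disc, so any point of $B^*$ above it is a convex combination of generators lying above it. Hence $c(t)=1$ for $0<t<\pi$ and $c(t)=-1$ for $-\pi<t<0$. This contradicts continuity at $0$.

**Part 2.** One direction is Theorem B. For the other, let $A=\{0\}\cup\{x:\|x\|\ge1\}$, $f=\mathbf 1_{\{0\}}$ and $G=0$. A $C^1$ extension of this Whitney jet is a bump function, and a space with a Fréchet differentiable bump is Asplund [DGZ, Section II.5]. $\blacksquare$

### Parts 3 and 4

Let $K$ be the closed unit ball of $\ell_2$ with the weak topology. It is compact and metrizable. Let $j:\ell_2\to C(K)$ be the linear isometry $(jw)(a)=\langle w,a\rangle$.

**Proposition 6.** *Let $Z$ be a Banach space and $Q:Z\to C(K)$ a bounded linear surjection. Put $Y=Q^{-1}(j\ell_2)$ and $f(y)=\|Qy\|^p$ for $y\in Y$. Assume either that $1<p<2$, or that $p=2$ and $Q$ is the identity of $C(K)$. Then $f\in C^1(Y)$, but no Lipschitz, everywhere differentiable function on a ball $B(0,3\rho)\subset Z$ agrees with $f$ on $Y\cap B(0,3\rho)$.*

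The idea is that one can travel from $0$ to points very close to a sphere of $j\ell_2$ by small steps of bounded total length, each almost annihilated by a prescribed functional. A differentiable function can be kept almost constant along such steps. Ekeland's principle makes this precise.

*Proof.* The function $f$ is $C^1$ because it is the composition of the operator $j^{-1}Q|_Y$ with $\|\cdot\|_2^p$.

Suppose that $F$ is $L$-Lipschitz and differentiable on $B(0,3\rho)$ and agrees with $f$ on $Y\cap B(0,3\rho)$. By the open mapping theorem there is $C\ge1$ such that every $u\in C(K)$ has a $Q$-preimage of norm at most $C\|u\|$. Let $r,\Lambda>0$ be parameters, to be fixed in Step 2.

**Step 1: a truncated copy of $\ell_2$.** Put $\sigma(s)=\operatorname{sgn}(s)\sqrt{|s|}$. For $s\in\mathbb R$ define $h_n(s)\in C(K)$ by
$$h_n(s)(a)=\max\big\{-\Lambda|s|,\ \min\{\Lambda|s|,\ \sigma(s)a_n\}\big\}.$$
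The map $h_n:\mathbb R\to C(K)$ is continuous and odd, and $\|h_n(s)\|\le\Lambda|s|$. Hence
$$\Phi(v)=\sum_nh_n(v_n)$$
defines a map $\Phi:\ell_1\to C(K)$. It is continuous, because the series converges uniformly on compact subsets of $\ell_1$.

For $v\in\ell_1$ put $w(v)=(\sigma(v_n))_n$, so that $\|w(v)\|_2^2=\|v\|_1$. We have
$$|\sigma(s)a_n-h_n(s)(a)|=\big(\sqrt{|s|}\,|a_n|-\Lambda|s|\big)^+\le\frac{a_n^2}{4\Lambda}.$$
Summing over $n$ gives
$$\|jw(v)-\Phi(v)\|\le\frac1{4\Lambda}\qquad(v\in\ell_1).\tag{5}$$

**Step 2: a complete metric space.** Let
$$M=\{(x,v)\in Z\times\ell_1:\ Qx=\Phi(v),\ \ \|v\|_1\le r^2,\ \ \|x\|\le2C\Lambda\|v\|_1\},$$
with the metric $\|x-x'\|+\|v-v'\|_1$. This set is closed, hence complete, and it contains $(0,0)$. We choose $r$ and $\Lambda$ so that
$$\|x\|\le\rho\ \text{ for all }(x,v)\in M,\qquad\frac C{4\Lambda}\le\rho,\qquad\frac{LC}{4\Lambda}\le\frac{r^p}2.\tag{6}$$

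- If $p<2$, take $\Lambda=\rho/(2Cr^2)$. The first condition is immediate, and the other two hold for small $r$.
- If $p=2$ and $Q$ is the identity, take $\Lambda=r^{-3}$. By (5), $\|x\|=\|\Phi(v)\|\le r+r^3/4$ on $M$, so all three conditions hold for small $r$.

Put $\alpha=r^{p-2}/4$, and consider the bounded continuous function
$$\Psi(x,v)=F(x)-\alpha\|v\|_1$$
on $M$. We have $\Psi(0,0)=0$.

We claim that $\Psi(x,v)>0$ whenever $\|v\|_1=r^2$. By (5) there is $z\in Z$ with $Qz=jw(v)-\Phi(v)$ and $\|z\|\le C/(4\Lambda)$. Then $Q(x+z)=jw(v)$, so $x+z\in Y\cap B(0,3\rho)$ and $F(x+z)=r^p$. By (6), $F(x)\ge r^p/2$. Thus $\Psi(x,v)\ge r^p/4$.

**Step 3: Ekeland's principle.** Fix $0<\beta<\alpha/(C\Lambda+1)$. By (T5) there is $(x,v)\in M$ with $\Psi(x,v)\le0$ and
$$\Psi(x',v')-\Psi(x,v)\ge-\beta\big(\|x'-x\|+\|v'-v\|_1\big)\qquad\text{for all }(x',v')\in M.\tag{7}$$
By the claim, $\|v\|_1<r^2$. Fix $t>0$ with $\|v\|_1+2t<r^2$ and $3C\Lambda t<\rho$.

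Choose $y_n,z_n\in Z$ with
$$Qy_n=h_n(t),\quad\|y_n\|\le C\Lambda t,\qquad Qz_n=h_n(v_n),\quad\|z_n\|\le C\Lambda|v_n|.$$
Then $z_n\to0$. The bounded real sequence $DF(x)y_n$ converges along some infinite set $N\subset\mathbb N$.

For distinct $n,m\in N$, obtain $v'$ from $v$ by replacing $v_n$ with $t$ and $v_m$ with $-t$. Put
$$x'=x+y_n-y_m-z_n-z_m .$$
Since $h_m$ is odd, $Qx'=\Phi(v')$. As $n,m\to\infty$ in $N$,
$$\|v'\|_1\to\|v\|_1+2t,\qquad\|v'-v\|_1\to2t,$$
$$\limsup\|x'-x\|\le2C\Lambda t,\qquad DF(x)(x'-x)\to0 .$$
In particular,
$$\limsup\|x'\|\le2C\Lambda(\|v\|_1+t)<\lim 2C\Lambda\|v'\|_1,$$
so $(x',v')\in M$ for large $n,m$.

Let
$$\omega(t)=\sup_{\|h\|\le3C\Lambda t}|F(x+h)-F(x)-DF(x)h|.$$
Passing to the limit in (7) gives $\omega(t)-2\alpha t\ge-2\beta(C\Lambda+1)t$. Thus, for all small $t>0$,
$$\frac{\omega(t)}t\ge2\big(\alpha-\beta(C\Lambda+1)\big)>0 .$$
This contradicts the Fréchet differentiability of $F$ at $x$. $\blacksquare$

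A $C^1$ function is Lipschitz near each point, so Proposition 6 excludes even local $C^1$ extensions at $0$.

For part 3, take $p=2$ and embed $C(K)$ isometrically in $C[0,1]$ by the Banach–Mazur theorem. A local $C^1$ extension from $j\ell_2$ to $C[0,1]$ would restrict to one on $C(K)$.

For part 4, let $Z\subset X$ be isomorphic to $\ell_1$. Since $C(K)$ is separable, there is a bounded linear surjection $Q:Z\to C(K)$. Take $p=3/2$. A $C^1$ extension of $f$ to $X$ would restrict to one on $Z$. This completes the proof of Theorem D. $\blacksquare$

**Corollary 7.** *Let $X$ have an unconditional Schauder basis. Then every $C^1$ function on every closed subspace of $X$ has a $C^1$ extension to $X$ if and only if $X^*$ is separable.*

*Proof.* By a classical theorem of James, either $X^*$ is separable or $X$ contains $\ell_1$. Apply Theorem A in the first case and Theorem D(4) in the second. $\blacksquare$
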